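\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jbt}{\la t\ra}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\tO}{\widetilde\Omega}

\begin{document}

\title[2-D Incompressible Elastodynamics]{A Short Proof of Almost Global
Existence for 2-D Incompressible Isotropic Elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lei, Sideris, and Zhou proved that the equations of 2-D incompressible
isotropic elastodynamics, with data of size $\epsilon$ in a weighted Sobolev
space, have a solution up to time $\exp(C_0/\epsilon)$. We give a short proof.
When the two columns of the deformation gradient are combined into one complex
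vector field, the equations of motion and the compatibility constraint merge
into a single Dirac equation. The weighted estimates then follow from one
identity for the Dirac operator, and every quadratic term, the pressure
included, is controlled through one pointwise inequality. Three derivatives
suffice in the Hookean case and four in general, in place of five.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns small motions of an incompressible isotropic elastic body
filling the plane. Lei, Sideris, and Zhou \cite{LSZ} showed that data of size
$\epsilon$ in the weighted Sobolev space $H^k_\Lambda$, $k\ge5$, give rise to a
solution whose generalized energy stays below $2\epsilon^2$ up to time
$\exp(C_0/\epsilon)$. We give a much shorter proof of their theorem, in the
same coordinates and the same spaces. It requires only $k\ge3$ for Hookean
materials and $k\ge4$ for general isotropic ones.

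We begin with some background. Small solutions of 3-D quasilinear wave
equations exist almost globally \cite{JK}, and globally under the null condition
\cite{Chr,Kl}. Elasticity is not Lorentz invariant, and Klainerman and Sideris
\cite{KS} showed how a weighted $L^2$ estimate derived from scaling can replace
the missing symmetry; see \cite{ST06} for first-order systems. This led to
global existence in 3-D, for compressible materials under a null condition
\cite{Agemi,Sideris} and for incompressible materials \cite{ST05,ST07}. In 2-D
the decay is slower, and quasilinear null forms were first controlled by Alinhac
\cite{Alinhac}, by means of his ghost weight.

After \cite{LSZ}, global existence for the present problem was obtained by Lei
\cite{Lei} and by Wang \cite{Wang}, and Cai \cite{Cai} bounded the top-order
energy uniformly in time. Lei and Cai work in Lagrangian coordinates, assume
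more derivatives and a square integrable displacement, and add further estimates
to those of \cite{LSZ}. Wang uses space-time resonances and a normal form. For
viscoelastic materials, results uniform in the viscosity appear in
\cite{Kessenich,CLLM}. Global existence is not addressed here.

Our overall plan is that of \cite{LSZ}: commute with translations, rotation, and
scaling, save a derivative in the pressure equation, bound a weighted norm by
the energy, and close with the ghost weight. Most of the work in \cite{LSZ} lies
between these steps. The equations and the constraints are combined to give five
pointwise estimates for special components, a div-curl argument recovers the
full gradient, and a second round of estimates for special components follows.
The nonlinearity is treated separately in an interior and an exterior region. In
the latter, one cancellation is used for the weighted norm and a different one
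for the energy.

This work can be avoided by taking $F_1+iF_2$ as the unknown, where $F_1$, $F_2$
are the columns of the deformation gradient. The compatibility constraint
becomes the imaginary part of the momentum equation, and the system becomes a
Dirac equation (Section \ref{complex}). There is now just one good component
$\psi^+$. It occurs in every quadratic term, and it is exactly what the ghost
weight controls. There is also just one weight, a $2\times2$ matrix $M$ with
eigenvalues $t\pm|x|$, and the single identity \eqref{key} bounds the gradient
of the solution with this weight. Together with elementary Sobolev inequalities
(Section \ref{ellinfty}) and the pressure bound (Section \ref{commutation}),
this yields the weighted estimate (Section \ref{weight}) and the energy estimate
(Section \ref{ghost}), with no division of the plane into regions. The cubic
terms of a general isotropic material are handled in Section \ref{general}.

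The tools we use for the Dirac operator are known ones. The good component, the
associated null structure, and the ghost weight estimate are used for nonlinear
Dirac equations in \cite{DL,DW,Zhang}. Multiplication by a matrix such as $M$ is
also a familiar device in that literature (see these papers and the work of
Bournaveas cited there), and \eqref{key} is a first-order form of the estimate
of \cite{KS}. What appears to be new is that 2-D incompressible elasticity,
together with its constraint, can be put in this form.

\section{Preliminaries and Main Results}
\label{results}

Let $v$ be the velocity and $F=I+G$ the deformation gradient, as functions of
$t\ge0$ and the spatial position $x\in\rr^2$. The columns of a matrix $F$ are
denoted by $F_1$, $F_2$, and repeated indices are summed. The equations of
incompressible Hookean elastodynamics are
\begin{equation}\label{elas}
\begin{cases}
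\partial_tv+v\cdot\nabla v+\nabla p=\nabla\cdot(FF^\top),\\
\partial_tF_m+v\cdot\nabla F_m=F_m\cdot\nabla v,\qquad m=1,2,
\end{cases}
\end{equation}
with the constraints
\begin{equation}\label{constr}
\nabla\cdot v=\nabla\cdot F_1=\nabla\cdot F_2=0,\qquad
F_1\cdot\nabla F_2=F_2\cdot\nabla F_1.
\end{equation}
As usual, $\nabla p$ is determined by the Leray projection $\pp$. For
divergence-free columns,
$F_1\cdot\nabla F_2-F_2\cdot\nabla F_1=(-\partial_2,\partial_1)\det F$, so when
$G$ decays at infinity the last constraint is equivalent to $\det F=1$.

Put $r=|x|$, $S=t\partial_t+r\partial_r$,
$\Omega=x_2\partial_1-x_1\partial_2$, and
\[
\tO v=\Omega v+Jv,\qquad \tO G=\Omega G+JG-GJ,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We write $\Gamma^\alpha$ for an ordered product of the operators
$\partial_t,\partial_1,\partial_2,\tO,S$. These span a Lie algebra, so a product
of $l$ of them in any order is a linear combination of the $\Gamma^\alpha$ with
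$|\alpha|\le l$. Throughout, $\|\cdot\|$ is the norm of $L^2(\rr^2)$, and
\[
E_k(t)=\sum_{|\alpha|\le k}
\big(\|\Gamma^\alpha v(t)\|^2+\|\Gamma^\alpha G(t)\|^2\big).
\]
With $\Lambda=\{\nabla,r\partial_r,\Omega\}$, the spaces for the data and for
the solution are defined by
\[
\|U\|_{H^k_\Lambda}=\kappa\sum_{|\alpha|\le k}\|\Lambda^\alpha U\|,\qquad
H^k_\Lambda(T)=\bigcap_{j=0}^kC^j\big([0,T);H^{k-j}_\Lambda\big).
\]
The equations express time derivatives through spatial ones, so we can fix the
constant $\kappa=\kappa(k)\ge1$ in such a way that
$E_k(0)\le\|(v_0,G_0)\|^2_{H^k_\Lambda}$ whenever the right side is at most one.

For $k\ge5$, the following is the main theorem of \cite{LSZ}.

\begin{thm}\label{thm}
For each $k\ge3$ there are constants $C_0,\epsilon_0>0$ with the following
property. If $(v_0,I+G_0)$ satisfies \eqref{constr} and
$\|(v_0,G_0)\|_{H^k_\Lambda}<\epsilon\le\epsilon_0$, then \eqref{elas},
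\eqref{constr} has a unique solution $(v,G)\in H^k_\Lambda(T)$ with these data,
where $T\ge\exp(C_0/\epsilon)$, and $E_k(t)\le2\epsilon^2$ for $0\le t<T$.
\end{thm}

\begin{rem}
The normalization $\kappa$ is left implicit in \cite{LSZ}. It is needed because
$E_k(0)$ also counts time derivatives. Taking $\kappa=1$ would change only the
constants, including the factor $2$. The proof gives $E_k(t)\le2E_k(0)$, which
does not depend on the normalization.
\end{rem}

Like \cite{LSZ}, we rely on the standard local theory: for $k\ge3$, data in
$H^k_\Lambda$ satisfying \eqref{constr} give a unique solution in
$H^k_\Lambda(T)$, with $T$ bounded below in terms of their norm. We recall why.
Up to the projection $\pp$, the system is symmetric hyperbolic. One runs
Friedrichs' scheme \cite[Chapter 16]{Taylor} with a radial mollifier, using
$\nabla,r\partial_r,\tO$ in place of $\nabla$ in the energy estimates. This is
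possible because these operators commute with $\pp$, their commutators with
$\nabla$ are constant multiples of derivatives, and their commutators with the
mollifier are convolutions of the same kind, uniformly bounded on $L^2$. The
constraints persist because $\nabla\cdot F_m$ and $\det F$ are transported by
$v$.

Since $r\partial_r=S-t\partial_t$, we have
$\|(v,G)(t)\|_{H^k_\Lambda}\lesssim\jbt^kE_k^{1/2}$, where
$\jbt=(1+t^2)^{1/2}$. So the solution continues as long as $E_k$ stays bounded,
and it suffices to prove an a priori estimate. From now on
$(v,G)\in H^k_\Lambda(T)$ is a solution, $k\ge3$, and $E=E_k(t)\le1$. Implicit
constants depend only on $k$. Energy identities at top order are understood in
time-integrated form, and are justified in the usual way by Friedrichs'
commutator lemma, the coefficients being Lipschitz.

\section{Complex Form of the Equations}
\label{complex}

Let $f=F_1+iF_2$. By the constraints \eqref{constr},
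\[
\bar f\cdot\nabla f=F_m\cdot\nabla F_m
+i(F_1\cdot\nabla F_2-F_2\cdot\nabla F_1)=\nabla\cdot(FF^\top).
\]
Thus \eqref{elas} takes the form of ideal magnetohydrodynamics with a complex
magnetic field:
\[
\partial_tv+v\cdot\nabla v+\nabla p=\bar f\cdot\nabla f,\qquad
\partial_tf+v\cdot\nabla f=f\cdot\nabla v.
\]
Write $f=(1,i)^\top+g$, so that $g=G_1+iG_2$, and let $\Psi=(v,g)$. Set
$\partial_\pm=\partial_1\pm i\partial_2$ and $z=x_1+ix_2$. For
$\psi=(u,h)\in\rr^2\times\cc^2$, define
\[
D=\begin{pmatrix}0&\partial_-\\ \partial_+&0\end{pmatrix},\qquad
A_j(\psi)=\begin{pmatrix}-u_j&\bar h_j\\ h_j&-u_j\end{pmatrix},\qquad
M=\begin{pmatrix}t&\bar z\\ z&t\end{pmatrix}.
\]
These matrices act blockwise on pairs $\chi=(a,b)\in\cc^2\times\cc^2$. With
$B(\psi,\phi)=A_j(\psi)\partial_j\phi$, the system is the Dirac equation
\begin{equation}\label{dirac}
(\partial_t-D)\Psi=B(\Psi,\Psi)-(\nabla p,0),\qquad
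\nabla\cdot v=\nabla\cdot g=0.
\end{equation}

Put $\zeta=z/r$ and $\rho=\la t-r\ra$. For $\chi=(a,b)$, let
\[
\chi^\pm=b\pm\zeta a,\qquad |\chi|_M=|\chi|+|M\chi|,\qquad
Q(\psi,\chi)=|\psi^+||\chi|+|\psi||\chi^+|.
\]
The next lemma contains all the null structure that we use.

\begin{lem}\label{null}
For $\psi\in\rr^2\times\cc^2$ and $\chi\in\cc^2\times\cc^2$,
\begin{align}
\label{nullform}
|A_j(\psi)\chi|&\lesssim Q(\psi,\chi),\\
\label{Mnorm}
|\chi|_M&\sim\rho|\chi|+r|\chi^+|,\\
\label{pointwise}
\jbt\,Q(\psi,\chi)&\lesssim|\psi||\chi|_M+r|\psi^+||\chi|.
\end{align}
\end{lem}

\begin{proof}
Substituting $h=\psi^+-\zeta u$ gives
\[
A_j(\psi)\chi=\big(\overline{\psi_j^+}\,b-\bar\zeta u_j\chi^+,\
\psi_j^+a-u_j\chi^+\big),
\]
whence \eqref{nullform}. The equivalence \eqref{Mnorm} follows from
\[
2|M\chi|^2=(t+r)^2|\chi^+|^2+(t-r)^2|\chi^-|^2,\qquad
2|\chi|^2=|\chi^+|^2+|\chi^-|^2.
\]
Finally, \eqref{pointwise} follows from \eqref{Mnorm} and $\jbt\lesssim\rho+r$.
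\end{proof}

Let $\Psi_\alpha=\Gamma^\alpha\Psi=(v_\alpha,g_\alpha)$ be the pair formed from
$\Gamma^\alpha v$ and $\Gamma^\alpha G$, so that
$E=\sum_{|\alpha|\le k}\|\Psi_\alpha\|^2$. On pairs, the rotation acts by
$\tO(u,h)=(\Omega u+Ju,\Omega h+Jh+ih)$. Since $\Omega\zeta=-i\zeta$ and
$\partial_r\zeta=0$,
\begin{equation}\label{plus}
(\tO\psi)^+=(\Omega+J+i)(\psi^+),\qquad(\partial_r\psi)^+=\partial_r(\psi^+).
\end{equation}
Our weighted norm is
\[
X=E^{1/2}+\sum_{|\gamma|\le k-1}\|M\nabla\Psi_\gamma\|,
\]
where $M\nabla\phi=(M\partial_1\phi,M\partial_2\phi)$. It is finite, because
$r|\nabla\phi|\le|S\phi|+t|\partial_t\phi|+|\Omega\phi|$. As $M$ is affine in
$x$,
\begin{equation}\label{MH}
\|M\nabla\Psi_\gamma\|_{H^l}\lesssim X,\qquad|\gamma|+l\le k-1.
\end{equation}

\section{$L^\infty$ Estimates}
\label{ellinfty}

In polar coordinates, let
$[\varphi]^2=\sup_{r>0}\int_0^{2\pi}|\varphi|^2d\theta$. Integrating
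$\partial_r|\varphi|^2$ from $r$ to $\infty$ gives
\begin{equation}\label{radial}
[r^{\lambda/2}\varphi]^2\le2\|\varphi\|\,\|r^{\lambda-1}\partial_r\varphi\|,
\qquad\lambda=1,2,
\end{equation}
and the imbedding $H^1\subset L^\infty$ on circles gives
\begin{equation}\label{circle}
\|\varphi\|_{L^\infty}\lesssim[\varphi]+[\Omega\varphi],\qquad
\|\varphi_1\varphi_2\|\lesssim
[\varphi_1]\big(\|\varphi_2\|+\|\Omega\varphi_2\|\big).
\end{equation}

\begin{lem}\label{sob}
We have
\begin{align}
\label{sob1}
&[r\Psi_\beta^+]\lesssim X,&&|\beta|\le k-1,\\
\label{sob2}
&r|\Psi_\beta^+|\lesssim X,\quad r^{1/2}|\Psi_\beta|\lesssim E^{1/2},
&&|\beta|\le k-2,\\
\label{sob3}
&|\chi|_M+r^{1/2}\rho|\chi|\lesssim X,
&&\chi\in\{\partial_1\Psi,\ \partial_2\Psi,\ \Psi/\rho\}.
\end{align}
\end{lem}

\begin{proof}
By \eqref{plus} and \eqref{Mnorm}, $\|r\partial_r\Psi_\beta^+\|\lesssim X$ for
$|\beta|\le k-1$. So \eqref{radial} with $\lambda=2$ gives \eqref{sob1}, and
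then \eqref{circle} and \eqref{plus} give the first bound in \eqref{sob2}. With
$\lambda=1$ we get
\[
r^{1/2}|\varphi|\lesssim\sum_{l,n\le1}\|\partial_r^l\Omega^n\varphi\|.
\]
For $\varphi=\Psi_\beta$ this is the second bound in \eqref{sob2}. For
$\varphi=\rho\,\partial_j\Psi$, as $\Omega\rho=0$ and $|\partial_r\rho|\le1$,
the right side is at most a constant times
$\sum_{|\gamma|\le2}\|\rho\nabla\Psi_\gamma\|\lesssim X$. Also
$|\partial_j\Psi|_M\lesssim X$, by \eqref{MH} and $H^2\subset L^\infty$. This
proves \eqref{sob3} for $\chi=\partial_j\Psi$. For $\chi=\Psi/\rho$ it follows
from \eqref{Mnorm}, \eqref{sob2}, and $|\Psi|\lesssim E^{1/2}$.
\end{proof}

\section{Commutation and the Pressure Gradient}
\label{commutation}

Let $\Gamma'=\Gamma$ for each of our operators, except that $S'=S+1$. Invariance
under translation, rotation, and scaling is expressed by
\[
(\partial_t-D)\Gamma=\Gamma'(\partial_t-D),\qquad
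\Gamma'B(\psi,\phi)=B(\Gamma\psi,\phi)+B(\psi,\Gamma\phi),
\]
and by the fact that each $\Gamma$ commutes with $\pp$. Hence $v_\alpha$ and
$g_\alpha$ are divergence free, and \eqref{dirac} gives
\begin{equation}\label{comm}
(\partial_t-D)\Psi_\alpha=B(\Psi,\Psi_\alpha)+R_\alpha,
\end{equation}
where, with $B_v$ denoting the first entry of the pair $B$,
\begin{align*}
R_\alpha&=\sum_{\beta+\gamma=\alpha,\ \beta\ne0}\binom\alpha\beta
B(\Psi_\beta,\Psi_\gamma)-(\nabla p_\alpha,0),\\
\nabla p_\alpha&=(I-\pp)\sum_{\beta+\gamma=\alpha}\binom\alpha\beta
B_v(\Psi_\beta,\Psi_\gamma).
\end{align*}
We collect the terms in which neither factor has order $k$:
\[
N=\sum_{\substack{|\beta|+|\gamma|\le k\\ |\beta|,|\gamma|\le k-1}}
\|B(\Psi_\beta,\Psi_\gamma)\|.
\]

\begin{lem}\label{pressure}
If $|\alpha|\le k-1$, then $\|(\partial_t-D)\Psi_\alpha\|\lesssim N$. If
$|\alpha|\le k$, then $\|R_\alpha\|\lesssim N+\|B(\Psi_\alpha,\Psi)\|$.
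\end{lem}

\begin{proof}
Since $I-\pp=\nabla\Delta^{-1}\nabla\cdot{}$ is bounded on $L^2$, the only term
that needs attention is $(I-\pp)B_v(\Psi,\Psi_\alpha)$ with $|\alpha|=k$. As in
\cite{LSZ}, we move the derivative. For divergence-free fields,
$\nabla\cdot(a\cdot\nabla b)=\partial_l\partial_j(a_jb_l)
=\nabla\cdot(b\cdot\nabla a)$. Therefore
\[
\nabla\cdot B_v(\Psi,\Psi_\alpha)
=\nabla\cdot(g_\alpha\cdot\nabla\bar g-v_\alpha\cdot\nabla v)
=\nabla\cdot\overline{B_v(\Psi_\alpha,\Psi)},
\]
and the term in question has norm at most $\|B(\Psi_\alpha,\Psi)\|$.
\end{proof}

\section{Weighted $L^2$ Estimate}
\label{weight}

\begin{lem}\label{bilinear}
We have $\jbt N\lesssim E^{1/2}X$.
\end{lem}

\begin{proof}
By \eqref{nullform} and \eqref{pointwise},
\[
\jbt|B(\Psi_\beta,\Psi_\gamma)|\lesssim
|\Psi_\beta|\big(|\nabla\Psi_\gamma|+|M\nabla\Psi_\gamma|\big)
+r|\Psi_\beta^+||\nabla\Psi_\gamma|.
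\]
If $|\beta|\le k-2$, put $\Psi_\beta$ and $r\Psi_\beta^+$ in $L^\infty$, using
$H^2\subset L^\infty$ and \eqref{sob2}, and put the other factors in $L^2$.

If $|\beta|=k-1$, then $|\gamma|\le1\le k-2$. In the first term, put both
factors in $L^4$, using $H^1\subset L^4$ and \eqref{MH}. By \eqref{circle} and
\eqref{sob1}, the norm of the second term is at most a constant times
\[
[r\Psi_\beta^+]\big(\|\nabla\Psi_\gamma\|+\|\Omega\nabla\Psi_\gamma\|\big)
\lesssim XE^{1/2}.\qedhere
\]
\end{proof}

\begin{thm}\label{weighted}
If $E$ is sufficiently small, then $X\lesssim E^{1/2}$, and hence
$N\lesssim\jbt^{-1}E$.
\end{thm}

\begin{proof}
We have $\partial_-(za)=(r\partial_r+2+i\Omega)a$ and
$\partial_+(\bar zb)=(r\partial_r+2-i\Omega)b$. So, for any $\phi=(a,b)$,
\begin{equation}\label{key}
D(M\phi)=(S+2)\phi+i(\Omega a,-\Omega b)-t(\partial_t-D)\phi.
\end{equation}
By Plancherel's theorem, $\|D\varphi\|=\|\nabla\varphi\|$ whenever
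$\nabla\varphi\in L^2$. Apply this to $\varphi=M\Psi_\gamma$, $|\gamma|\le k-1$,
whose gradient is $M\nabla\Psi_\gamma+O(|\Psi_\gamma|)$. Then \eqref{key} gives
\begin{equation}\label{KS}
X\lesssim E^{1/2}+t\sum_{|\gamma|\le k-1}\|(\partial_t-D)\Psi_\gamma\|.
\end{equation}
By Lemmas \ref{pressure} and \ref{bilinear}, $X\lesssim E^{1/2}+E^{1/2}X$. Since
$X$ is finite, the last term can be absorbed.
\end{proof}

\begin{rem}
For a linear wave with displacement $Y$, we have
$\Psi=(\partial_tY,\partial_+Y)$ and $M\Psi=(SY-i\Omega Y,\,L_1Y+iL_2Y)$, where
$L_j=t\partial_j+x_j\partial_t$. Thus \eqref{key} says that scaling and rotation
control the gradient of the Lorentz boosts.
\end{rem}

\section{Energy Estimate with a Ghost Weight}
\label{ghost}

Assume that $E$ is small enough for Theorem \ref{weighted}. Following
\cite{Alinhac}, let
\[
w=1+\tfrac1{20}\arctan(r-t),\qquad\text{so that}\qquad
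\partial_rw=-\partial_tw=\tfrac1{20}\rho^{-2}.
\]
Fix $|\alpha|\le k$ and write $\psi=\Psi_\alpha=(u,h)$. The operator
$D+A_j(\Psi)\partial_j$ has Hermitian coefficients, $\partial_jA_j(\Psi)=0$, and
$|\psi|^2+2\operatorname{Re}(\zeta u\cdot\bar h)=|\psi^+|^2$. So, taking the
Hermitian product of \eqref{comm} with $2w\psi$ and integrating the real part,
we find
\begin{multline}\label{identity}
\frac d{dt}\int w|\psi|^2dx+\frac1{20}\|\psi^+/\rho\|^2\\
=-\frac1{20}\int\frac{x_j}{r\rho^2}\la A_j(\Psi)\psi,\psi\ra\,dx
+2\operatorname{Re}\int w\la R_\alpha,\psi\ra\,dx.
\end{multline}
By \eqref{nullform} and the symmetry of $Q$,
\[
\rho^{-2}|A_j(\Psi)\psi|\lesssim Q(\psi,\Psi/\rho),\qquad
|B(\psi,\Psi)|\lesssim Q(\psi,\partial_1\Psi)+Q(\psi,\partial_2\Psi).
\]
In view of Lemma \ref{pressure}, the right side of \eqref{identity} is therefore
at most a constant times
\[
E^{1/2}\Big(N+\sum_\chi\|Q(\psi,\chi)\|\Big),
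\]
where $\chi$ runs over the three functions in \eqref{sob3}. For each of them,
\eqref{pointwise}, \eqref{sob3}, and $r^{1/2}\le t^{1/2}+\rho$ give
\[
\jbt\,Q(\psi,\chi)\lesssim X\big(|\psi|+r^{1/2}|\psi^+|/\rho\big)
\lesssim X\big(|\psi|+\jbt^{1/2}|\psi^+|/\rho\big).
\]
By Theorem \ref{weighted} and Young's inequality, the right side of
\eqref{identity} is thus bounded by
\[
C\jbt^{-1}E^{3/2}+C\jbt^{-1/2}E\,\|\psi^+/\rho\|
\le C'\jbt^{-1}E^{3/2}+\frac1{20}\|\psi^+/\rho\|^2.
\]
Put $\widetilde E=\sum_{|\alpha|\le k}\int w|\Psi_\alpha|^2dx$. Since
$|w-1|\le\pi/40<1/10$, we have shown that
\begin{equation}\label{final}
\frac{d\widetilde E}{dt}\le C\jbt^{-1}E^{3/2},\qquad
\frac9{10}E\le\widetilde E\le\frac{11}{10}E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm}]
We have $E(0)\le\epsilon^2$. Suppose that $E\le2\epsilon^2$ on $[0,t]$, where
$t\le\exp(C_0/\epsilon)$. Then \eqref{final} gives
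\[
E(t)\le\tfrac{11}9\epsilon^2+C\epsilon^3\log(1+t)
\le\big(\tfrac{11}9+C(\epsilon_0+C_0)\big)\epsilon^2\le\tfrac32\epsilon^2,
\]
provided that $\epsilon_0$ and $C_0$ are small. By continuity and the local
theory, the solution exists and satisfies $E\le2\epsilon^2$ up to time
$\exp(C_0/\epsilon)$.
\end{proof}

\section{General Isotropic Elastodynamics}
\label{general}

As in \cite{LSZ}, we write an isotropic, frame indifferent strain energy as a
smooth function $\bar W(\tau,\delta)$ of $\tau=\frac12|F|^2$ and
$\delta=\det F$. In \eqref{elas}, the matrix $FF^\top$ is then replaced by the
Cauchy stress
\[
\sigma(F)=\delta^{-1}\bar W_\tau FF^\top+\bar W_\delta I.
\]

\begin{thm}\label{thm-general}
Let $k\ge4$ and $\bar W_\tau(1,1)>0$. Then Theorem \ref{thm} holds with
$\sigma(F)$ in place of $FF^\top$. The constants $\kappa$, $C_0$, $\epsilon_0$
now depend also on $\bar W$.
\end{thm}

\begin{proof}
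Rescaling $t$ and $v$, we may assume that $\bar W_\tau(1,1)=1$. This changes
$E_k$ by a bounded factor, which is absorbed in $\kappa$. Define
\[
s=\tfrac12|F|^2-\det F=\tfrac12(G_{11}-G_{22})^2+\tfrac12(G_{12}+G_{21})^2,
\]
\[
\Phi(G)=\bar W(1+s,1)-\bar W(1,1)-s,\qquad K(G)=\Phi'(G)F^\top.
\]
Then $\Phi=O(|G|^4)$ and $K=O(|G|^3)$. When $\det F=1$, we have $\tau=1+s$ and
$K=(\bar W_\tau-1)(FF^\top-I)$. So $\sigma(F)$ equals $FF^\top+K(G)$, up to a
multiple of $I$ which goes into the pressure. The new force is
$\nabla\cdot K=F_m\cdot\nabla\Phi'(G)_m$. The system is symmetrized by
$\operatorname{diag}(I,I+\Phi''(G))$, which commutes with the projection on $v$,
so the local theory applies as long as $G$ is small in $L^\infty$.

Equation \eqref{comm} holds with the same $R_\alpha$ and with the additional
term $(\pp\nabla\cdot K_\alpha,0)$ on the right, where
$K_\alpha=\Gamma^\alpha[K(G)]$. Lemmas \ref{null}, \ref{sob}, and
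\ref{bilinear}, the bound for $R_\alpha$, and \eqref{KS} are unaffected. It
remains to estimate the additional term.

\smallskip
\emph{Decay.} We claim that
\begin{equation}\label{decay}
\jbt|\Psi_\beta|^2\lesssim E^{1/2}X,\qquad|\beta|\le k-2.
\end{equation}
On the disc with center $x$ and radius $\rho(x)/2$, the weight $\rho$ is
comparable to $\rho(x)$. Agmon's inequality
$\|\varphi\|_{L^\infty}^2\lesssim\|\varphi\|_{L^2}\|\varphi\|_{H^2}$, rescaled
from the unit disc to this one, gives
$\rho|\varphi|^2\lesssim\|\varphi\|(\|\rho\nabla^2\varphi\|+\|\varphi\|)$ at
$x$. Together with \eqref{sob2} and $\jbt\lesssim\rho+r$, this proves
\eqref{decay}.

\smallskip
\emph{The cubic terms.} Since $K$ commutes with conjugation by rotations, the
chain rule holds for $\tO$ as it does for the other operators. For
$|\alpha|\le k$, each term of $K_\alpha$ or $\nabla K_\alpha$ is thus bounded by
a product of at least three factors $|\Gamma^\beta G|$, of total order at most
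$k+1$. All factors but the highest have order at most
$\lfloor(k+1)/2\rfloor\le k-2$. Unless the highest has order $k+1$,
\eqref{decay} shows that the $L^2$ norm of the term is $O(\nu)$, where
\[
\nu=\jbt^{-1}EX.
\]
The only exception is the term $K'(G)\nabla H$, where $H=\Gamma^\alpha G$ and
$|\alpha|=k$. Put $P=\Phi''(G)H$. Using $\nabla\cdot H_m=0$, we obtain for all
$|\alpha|\le k$
\begin{equation}\label{cubic}
\|K_\alpha\|+\|P\|+\|\nabla\cdot K_\alpha-F_m\cdot\nabla P_m\|\lesssim\nu,
\end{equation}
and also $\|\nabla\cdot K_\alpha\|\lesssim\nu$ for $|\alpha|\le k-1$. The last
bound adds only $EX$ to the right side of \eqref{KS}. So Theorem \ref{weighted}
still holds, and $\nu\lesssim\jbt^{-1}E^{3/2}$.

\smallskip
\emph{The energy.} The right side of \eqref{identity} acquires the term
\[
\mathcal I=2\int wu\cdot(\nabla\cdot K_\alpha-\nabla\pi)\,dx,\qquad
\pi=\Delta^{-1}\partial_l\partial_j(K_\alpha)_{lj},
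\]
and $\|\pi\|\lesssim\nu$. Integrate by parts, using \eqref{cubic},
$|\nabla w|\le1$, and $\nabla\cdot u=\nabla\cdot F_m=0$:
\[
\mathcal I=-2\int w\,(F_m\cdot\nabla u)\cdot P_m\,dx+O(\jbt^{-1}E^2).
\]
Let $D_t=\partial_t+v\cdot\nabla$. The second entry of \eqref{comm} says that
$F_m\cdot\nabla u$ equals $D_tH_m$, up to an error of $L^2$ norm at most
$\|R_\alpha\|\lesssim E$. Moreover, by \eqref{decay},
\[
|D_t(w\Phi''(G))|\lesssim|G|^2+|G||\nabla v|\lesssim\jbt^{-1}E.
\]
Since $\Phi''$ is symmetric and $\nabla\cdot v=0$, it follows that
\[
\mathcal I=-\frac d{dt}\int w\,\Phi''(G)[H,H]\,dx+O(\jbt^{-1}E^2).
\]
The last integral is $O(E^2)$. After adding it to $\widetilde E$ for each
$\alpha$, both parts of \eqref{final} hold for small $E$, and the proof ends as
in Section \ref{ghost}.
\end{proof}

\end{document}
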